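\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\cW{\mathcal W}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}}

\begin{document}

\title[Quasiconvex NC Rational Functions]{Classification of quasiconvex
noncommutative rational functions and a dimension-free convexification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(x)$ be a symmetric matrix of noncommutative rational functions, regular
at $0$. Let $\cD_t$ be the component of $0$ in the set of tuples $X$ of
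hermitian matrices, of any size, with $r(X)\prec tI$. Call $r$
\textbf{quasiconvex} if these sets are convex. We prove that, near all but
finitely many levels, quasiconvexity forces a representation
$$
\cD_t=\{X:\ \Lambda(X)\prec P(t)\}
$$
in which the linear pencil $\Lambda$ does not depend on $t$. We also prove that
$\exp(C\lambda_{\max}(r(X)))$ is convex there, for a constant $C$ that does not
depend on the size of $X$. Rational matrix constraints are allowed. Thus the
classical gap between quasiconvex and convexifiable functions closes in the
dimension-free setting.

For scalar $r$ whose sets $\cD_t$ are not all equal we obtain the
classification
$$
r=u^*h(s)u ,
$$
where $s$ is a matrix convex rational function, $u$ is a unitary rational
function and $h$ is a real rational function of one variable. Results of this
kind were previously known for scalar polynomials.
\end{abstract}

\maketitle

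\section{Introduction and Main Results}

A problem with matrix unknowns is {\bf dimension-free} if its formulas are
noncommutative ({\bf nc}) expressions, and so make sense for matrices of every
size. Helton and McCullough showed that a convex feasible set of this kind is
defined by a linear matrix inequality ({\bf LMI}). This paper treats the
corresponding question for optimization problems, in which every sublevel set
of an objective is convex. Subsections \ref{ss:setting} and \ref{ss:prior} fix
notation and describe what was known. The main results are in subsection
\ref{ss:main}, and subsection \ref{ss:pencil} states the theorem on linear
pencils that lies behind them. Subsection \ref{ss:motivation} relates the
results to curvature and to systems engineering.

\subsection{The setting}\label{ss:setting}

\subsubsection{Pencils and rational functions}
Let $x=(x_1,\dots,x_g)$ be noncommuting variables with $x_j^*=x_j$, and let
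$\HH_n^g$ be the set of $g$-tuples of hermitian $n\times n$ matrices. For a
tuple $A=(A_1,\dots,A_g)$ of square complex matrices put
$$
A(x)=\sum_jA_jx_j,\qquad A(X)=\sum_jA_j\otimes X_j .
$$
In formulas involving $X$, constant matrices are understood to be tensored with
$I_n$. A {\bf symmetric pencil} is an expression $J-A(x)$ with hermitian
coefficients. We write $\im Q=(Q-Q^*)/2i$.

A symmetric $\delta\times\delta$ matrix $r$ of nc rational functions that is
regular at $0$ has a {\bf realization}
\begin{equation}\label{eq:real}
r(x)=r_0+V^*L(x)^{-1}V ,
\end{equation}
where $r_0$ is hermitian and $L$ is a symmetric pencil with $L(0)$ invertible;
see \cite{HMV}. We fix a realization and call $\{X:\det L(X)\ne0\}$ the
{\bf domain} of $r$. The natural choice is a minimal realization, but the
results hold for any choice. A scalar rational function $u$ is {\bf unitary} if
$u^*u=1$.

\subsubsection{Programs}
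A {\bf program} consists of a function $r$ as in \eqref{eq:real}, a constant
matrix $E\succeq0$, and an open interval $\cI$ with $r(0)\prec tE$ for
$t\in\cI$. Its {\bf objective} is
$$
\omega(X)=\inf\{t\in\RR:\ r(X)\prec tE\}.
$$
If $E=I$, then $\omega(X)=\lambda_{\max}(r(X))$. If $r=f\oplus q$ and
$E=I\oplus0$, then $\omega$ is $\lambda_{\max}(f(X))$ subject to the constraint
$q(X)\prec0$.

For $t\in\cI$ let $\cD_t(n)$ be the connected component of $0$ in
$$
\{X\in\HH_n^g:\ X\text{ is in the domain of }r\text{ and }r(X)\prec tE\},
$$
and put $\cD_t=\bigcup_n\cD_t(n)$. These sets increase with $t$. The program is
{\bf quasiconvex} if $\cD_t(n)$ is convex for all $t\in\cI$ and all $n$. An
{\bf LMI domain} is a set of the form $\{X: I-B(X)\succ0\}$ with $B$ hermitian.

\begin{rem}
The real setting of \cite{DGHM} is included. Suppose that the data are real and
that the sublevel sets are convex on real symmetric matrices of all sizes. Let
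$\iota$ be the standard embedding of hermitian $n\times n$ matrices into real
symmetric $2n\times2n$ matrices. The preimage under $\iota$ of a real sublevel
set is convex and contains $0$, so it equals $\cD_t(n)$. Hence the program is
quasiconvex.
\end{rem}

\subsection{Previous results}\label{ss:prior}
A matrix convex nc polynomial has degree at most two \cite{HM04}, and matrix
convex rational functions are described in \cite{HMV}. Dym, Greene, Helton and
McCullough \cite{DGHM} turned from convex functions to convex sublevel sets.
They studied the modified Hessian $p''+\lambda\,p'^{\,T}p'$ and a relaxed form
of it, which serves as an nc second fundamental form. They also recorded the
conjecture that an irreducible polynomial with a convex positivity domain
defines a ball.

A \emph{single} convex sublevel set is now well understood. It is an LMI domain
\cite{HM12,HM14,Kr}. Helton, Klep, McCullough and Vol\v ci\v c \cite{HKMV}
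identified the LMI among the irreducible factors of a linearization, and proved
the conjecture for complex polynomials. Their description, recalled in Theorem
\ref{thm:HKMV}, is used below. It does not say how the LMI moves with the level.

For \emph{families} of sublevel sets, the results we know of concern
polynomials. Balasubramanian and McCullough \cite{BM} assume that
$\{X:p(X)\prec A\}$ is convex for matrix levels $A$, and \cite{DHM} treats
polynomials with parameters under irreducibility hypotheses. The closest result
is due to Vol\v ci\v c \cite{Vo20}. If $p$ is a scalar symmetric polynomial with
$p(0)=0$ and $\cD_t$ is convex for all small $t>0$, then either $-p$ is a sum of
squares or $p$ is a univariate polynomial in a convex quadratic. That proof
rests on Bergman's centralizer theorem, whose analog for rational functions is
false \cite{DV}.

\subsection{Main Results}\label{ss:main}

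\subsubsection{Matrix objectives}
The first theorem says that only the constant term of the LMI moves.

\begin{theorem}\label{thm:lmi}
For every quasiconvex program there is a finite set $\Sigma\subset\cI$ with the
following property. For each $t_0\in\cI\setminus\Sigma$ there are a hermitian
tuple $\Lambda$, a real analytic hermitian matrix function $P$, and a constant
$C>0$, such that for all $t$ near $t_0$
\begin{equation}\label{eq:lmi}
\cD_t(n)=\{X\in\HH_n^g:\ \Lambda(X)\prec P(t)\}\qquad\text{for every }n,
\end{equation}
and
\begin{equation}\label{eq:P}
P(t)\succ0,\qquad P'(t)\succeq0,\qquad P''(t)\preceq CP'(t).
\end{equation}
\end{theorem}

The last inequality says that $P$ is a concave function of $e^{Ct}$. This gives
the convexification theorem.

\begin{theorem}\label{thm:cvx}
In the setting of Theorem \ref{thm:lmi}, let $[a,b]\subset\cI\setminus\Sigma$.
There is a constant $C$ such that, for every $n$, the function
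$$
X\longmapsto\exp\bigl(C\max\{\omega(X),a\}\bigr)
$$
is convex on $\cD_b(n)$.
\end{theorem}

\begin{proof}
Both theorems are proved in Section \ref{sec:proofs}.
\end{proof}

Conversely, a function that becomes convex after an increasing change of scale
has convex sublevel sets. The exceptional set $\Sigma$ cannot be dropped.

\begin{exam}
Let $r=(x_1-1)^3\oplus(x_2-1)$, $E=I$ and $\cI=(-1,\infty)$. Then
$$
\cD_t=\{X:\ X_1\prec1+t^{1/3},\ X_2\prec1+t\}.
$$
If a change of scale $\tau=\tau(t)$ made $\omega$ convex across the level $0$,
then $t$ and $t^{1/3}$ would both be strictly increasing concave functions of
$\tau$. Such functions have finite nonzero one-sided derivatives, which is
impossible at $t=0$.
\end{exam}

\subsubsection{Scalar objectives}
For scalar functions there is an exact algebraic answer. It begins with a normal
form that needs no convexity. A pencil $M=M(0)-A(x)$ with $M(0)$ invertible is
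{\bf irreducible} if the matrices $M(0)^{-1}A_j$ have no common invariant
subspace other than the two trivial ones.

\begin{theorem}\label{thm:normal}
Let $f$ be a nonconstant symmetric scalar nc rational function, regular at $0$.
Then
\begin{equation}\label{eq:normal}
f=u^*h(s)u,\qquad s=\beta M(x)^{-1}\beta^*,
\end{equation}
where $u$ is unitary and regular at $0$, $h$ is a real rational function of one
variable, $\beta$ is a row vector, and $M$ is an irreducible symmetric pencil
with $M(0)$ invertible.
\end{theorem}

\begin{proof}
See Section \ref{sec:normal}.
\end{proof}

\begin{theorem}\label{thm:scalar}
Let $f$ be as in Theorem \ref{thm:normal}. Consider a program with $r=f\oplus q$
and $E=1\oplus0$, where the constraint $q$ may be absent. Suppose that it is
quasiconvex and that the sets $\cD_t$, $t\in\cI$, are not all equal. Then
\eqref{eq:normal} holds with $M(0)\succ0$, so that $s$ is matrix convex on the
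LMI domain $\{X:M(X)\succ0\}$.

Moreover, there is an LMI domain $\Omega$, independent of $t$, such that the
following hold for all but finitely many $t\in\cI$.
\begin{enumerate}
\item If $M$ has size at least two, then either $\cD_t=\Omega$ or, for some
$c(t)\in\RR$,
$$
\cD_t=\Omega\cap\{X:\ M(X)+c(t)\beta^*\beta\succ0\}.
$$
\item If $M$ has size one, then for some $c_\pm(t)\in[-\infty,\infty]$,
$$
\cD_t=\Omega\cap\{X:\ c_-(t)\prec M(X)\prec c_+(t)\}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:scalar}.
\end{proof}

In case (1) the program is thus a semidefinite program in the unknowns $(c,X)$,
with its levels relabeled. Conversely, if $s$ is matrix convex and $h$ is
increasing on an interval containing the spectra of the $s(X)$, then
$\lambda_{\max}(u^*h(s)u)=h(\lambda_{\max}(s))$ is quasiconvex.

\begin{exam}
Let $f=(x_1+i)^{-1}(x_2-2)(x_1-i)^{-1}$. For $-2<t<0$ the inequality $f\prec t$
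is equivalent to
$$
\begin{bmatrix}x_2&x_1\\x_1&0\end{bmatrix}\prec
\begin{bmatrix}2+t&0\\0&-1/t\end{bmatrix},
$$
which has the form \eqref{eq:lmi}. Also $f=-1/s$, where
$s=(x_1-i)(2-x_2)^{-1}(x_1+i)$ is matrix convex near $0$.

For the role of $u$, take $f=u^*x_1u$ with $u=(x_2+i)(x_2-i)^{-1}$. Its largest
eigenvalue is convex. But $f$ is not matrix convex near $0$, since its quadratic
part is a nonzero real multiple of $i(x_1x_2-x_2x_1)$.
\end{exam}

\subsection{The pencil}\label{ss:pencil}
A {\bf linear family} is a family of pencils
\begin{equation}\label{eq:family}
L_z(x)=J_z-A(x),\qquad J_z=J+zK,\qquad z\in\CC,
\end{equation}
with $J$ and the $A_j$ hermitian, $K\succeq0$, and $\det J_z$ not identically
zero. To a program we attach the linear family
\begin{equation}\label{eq:progpencil}
L_z=L\oplus\begin{bmatrix}L&V\\V^*&zE-r_0\end{bmatrix}.
\end{equation}
Since $\det L_t(X)=\det L(X)^2\det(tE-r(X))$, the set $\cD_t(n)$ is the
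component of $0$ in $\{X\in\HH^g_n:\det L_t(X)\neq0\}$.

Every tuple $T$ of square matrices is similar to a block triangular tuple with
irreducible diagonal blocks. The nonzero diagonal blocks, taken up to similarity
and with multiplicity, are the {\bf factors} of $T$. The factors of a pencil
$J-A(x)$ with $J$ invertible are those of $J^{-1}A$. A tuple is {\bf definite}
if it is similar to a hermitian tuple. Definite factors correspond to the convex
sheets of the hypersurface $\det L_t(X)=0$. The next theorem describes how these
sheets move, with no assumption on the other sheets.

\begin{theorem}\label{thm:pencil}
Let $L_z$ be a linear family with $J_t$ invertible for $t$ in an open interval
$\cI$. There is a finite set $\Sigma\subset\cI$ such that each
$t_0\in\cI\setminus\Sigma$ is the center of a disc $\Delta$ with the following
property. There are finitely many hermitian tuples $\Lambda^i$, signs
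$\varepsilon_i=\pm1$ and holomorphic matrix functions $P_i$ on $\Delta$ such
that:
\begin{enumerate}
\item $P_i(t)\succ0$ for real $t\in\Delta$;
\item $\varepsilon_i\im P_i(z)\succeq0$ for $z\in\Delta$ with $\im z>0$;
\item for real $t\in\Delta$, the definite factors of $L_t$ are the tuples
$P_i(t)^{-1}\Lambda^i$.
\end{enumerate}
\end{theorem}

\begin{proof}
See subsection \ref{ss:pfpencil}.
\end{proof}

The idea is to leave the real axis. For $\im z>0$ the pencil $L_z$ has a
constant positive semidefinite imaginary part. Each factor inherits this
property after multiplication by a matrix that depends on $z$, though not
holomorphically. A boundary value problem on a circle replaces this multiplier
by a holomorphic change of basis. The maximum principle then forces the
coefficients of the $x_j$ to be constant.

\subsection{Motivation}\label{ss:motivation}

\subsubsection{Curvature}
Which quasiconvex functions become convex after a change of scale is a classical
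question of de Finetti \cite{dF} and Fenchel \cite{Fe}; see also \cite{Ka}.
Where the level sets are strictly curved, the modified Hessian
$\omega''+C\omega'^{\,T}\omega'$ is positive for large $C$. Where they contain
flat pieces this can fail. The level sets of $x_2/(1+x_1)$ are lines that are
not parallel, and its modified Hessian is indefinite for every $C$.

Level sets in matrix space are very flat. The faces of maximal dimension of an
LMI domain have codimension $O(n)$ in a space of dimension $gn^2$. Nevertheless,
Theorem \ref{thm:cvx} shows that, away from finitely many levels, the modified
Hessian of $\omega$ is positive wherever it exists, with one constant for all
$n$. So the commutative picture that guided \cite{DGHM} is correct for the top
eigenvalue of every quasiconvex nc rational function. In particular, no
symmetric nc rational function that is regular at $0$ and equals $x_2/(1+x_1)$
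on scalars has convex $\cD_t$ for all small $t>0$.

The result is not a formal consequence of each $\cD_t$ being an LMI domain. The
nested LMI domains
$$
\{X:\ X_2\prec t(1+X_1),\ 1+X_1\succ0\}
$$
form a generalized eigenvalue problem in the sense of \cite{BEFB}. For $n=1$ its
objective is $x_2/(1+x_1)$, which is not convexifiable.

\subsubsection{Systems with known coefficients}
In engineering, $r=r(a,x)$ also depends on known hermitian matrices $a=A$, say
of size $m$. Expand an unknown of size $mn$ in a real basis of the hermitian
$m\times m$ matrices. This turns $r(A\otimes I_n,X)$ into a
$\delta m\times\delta m$ rational function of $gm^2$ variables. So Theorems
\ref{thm:lmi} and \ref{thm:cvx} apply to any such problem that is regular at
$(A,0)$ and quasiconvex in $X$ for all the ampliations $A\otimes I_n$. This is
one reason to insist on matrix valued $r$. For matrix objectives we do not know
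whether $P$ can always be chosen algebraic, and we do not claim an exact
semidefinite program.

\section{Linear Families}\label{sec:families}

\subsection{Factors}
The determinant $\det(I-T(X))$ is the product of the corresponding determinants
for the factors of $T$. Conversely, these determinants, for all sizes, determine
the factors. Indeed, the power series of the logarithm determines the traces of
all nonempty words in $T$, and the Brauer--Nesbitt theorem applies; compare
\cite{KV}. We also use repeatedly that the ranges of the members of a nonzero
irreducible tuple span the whole space.

\begin{theorem}[{\cite[Theorem 1.1]{HKMV}}]\label{thm:HKMV}
Let $T$ be a tuple of square matrices, and let $\cD(n)$ be the component of $0$
in $\{X\in\HH_n^g:\det(I-T(X))\ne0\}$. Suppose that every $\cD(n)$ is convex.
Then $\cD$ is the intersection of the sets $\{X:I-B(X)\succ0\}$, where $B$ runs
through hermitian representatives of the definite factors of $T$.
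\end{theorem}

The statement in \cite{HKMV} is for variables $y_j,y_j^*$ and for closures. To
obtain the present form, substitute $x_j=(y_j+y_j^*)/2$ and take interiors. The
blocks of the minimal realization of $(I-T(x))^{-1}$ used there are among the
factors of $T$. Any further definite factor may be added to the intersection,
because $\cD(n)$ is connected and avoids the zeros of its determinant.

\begin{lemma}\label{lem:scalar}
Let $B$ be a nonzero irreducible hermitian tuple. If every $QB_j$ is hermitian
and $\im Q$ is semidefinite, then $Q$ is a real multiple of the identity.
\end{lemma}

\begin{proof}
Write $Q=R+iG$ with $R$ and $G$ hermitian. The equation $QB_j=B_jQ^*$ reads
$$
RB_j-B_jR+i(GB_j+B_jG)=0 .
$$
Multiply by $B_j$ and take traces to get $\tr(B_jGB_j)=0$. Since $G$ is
semidefinite, $GB_j=0$ for all $j$, and hence $G=0$. Now $R$ commutes with $B$,
so it is a scalar.
\end{proof}

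\subsection{Reduced families}
Let $L_z$ be a linear family, and put $T_j(z)=J_z^{-1}A_j$ when $J_z$ is
invertible. A subspace $\cS$ is {\bf invariant at $z$} if it is invariant for
$T(z)$, that is, if $A_j\cS\subset J_z\cS$ for all $j$. If $\cS\subset\ker K$,
then neither this property nor the restriction of $T(z)$ to $\cS$ depends on
$z$. The family is {\bf reduced} if $\ker K$ contains no nonzero invariant
subspace.

\begin{lemma}\label{lem:reduce}
If $L_z$ is not reduced, then there is a linear family $L'_z$ of smaller size
such that $J'_z$ is invertible whenever $J_z$ is, and the factors of $L_z$ are
those of $L'_z$ together with a list that does not depend on $z$. If $K=bb^*$,
then $K'=b'b'^*$ with $b^*L_z^{-1}b=b'^*L_z'^{-1}b'$.
\end{lemma}

\begin{proof}
Let $U\subset\ker K$ be a minimal nonzero invariant subspace. Let $U^\circ$ be
the orthogonal complement of $JU=J_zU$. It is invariant at every $z$. The action
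of $T(z)$ on the quotient by $U^\circ$ is dual to its action on $U$, and so does
not depend on $z$. By minimality, $U\cap U^\circ$ is $0$ or $U$.

In both cases the forms $J$, $K$ and $A_j$ descend to $U^\circ/(U\cap U^\circ)$
and define the required family. If $K=bb^*$, then $J_z^{-1}b\in U^\circ$ and
$b^*U=0$. So the coefficients $b^*T(z)^wJ_z^{-1}b$ of the power series of
$b^*L_z^{-1}b$ are unchanged.
\end{proof}

\subsection{Multipliers}
The next lemma is a form of the triangular model of a dissipative operator
\cite{Br}. Dissipative pencils play a related role in \cite{KPV,Vo19}.

\begin{lemma}\label{lem:mult}
Let $L_z$ be reduced, let $\im z>0$ with $J_z$ invertible, and let
$\cS_1\subset\cS_2$ be invariant at $z$. Then
$$
\cW=\{\xi\in\cS_2:\ \xi^*J_z\eta=0\text{ for all }\eta\in\cS_1\}
$$
is a complement of $\cS_1$ in $\cS_2$. Let the columns of $W$ be a basis of
$\cW$, and let $B$ be the tuple induced by $T(z)$ on $\cS_2/\cS_1$ in this
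basis. Then $Q=W^*J_zW$ is invertible, $\im Q\succeq0$, and every $QB_j$ is
hermitian.
\end{lemma}

\begin{proof}
We first show that the form $\xi^*J_z\eta$ is nondegenerate on every invariant
subspace $\cS$. If $\xi$ lies in its left or right kernel, then
$$
0=\im(\xi^*J_z\xi)=(\im z)\,\xi^*K\xi,
$$
so $K\xi=0$. For such $\xi$, the numbers $\xi^*J_z\eta$ and $\eta^*J_z\xi$ are
complex conjugates. Hence the two kernels are the same subspace
$\cN\subset\ker K$. For $\xi\in\cN$ and $\eta\in\cS$,
$$
\eta^*J_zT_j\xi=\eta^*A_j\xi=\overline{\xi^*J_zT_j\eta}=0 .
$$
Thus $\cN$ is invariant, and $\cN=0$ because the family is reduced.

Nondegeneracy on $\cS_1$ shows that $\cW$ is a complement. The form on $\cS_2$
is then block triangular, so $Q$ is invertible. Clearly
$\im Q=(\im z)W^*KW\succeq0$. Finally, the columns of $T_jW-WB_j$ lie in
$\cS_1$. Applying $W^*J_z$ gives $QB_j=W^*A_jW$.
\end{proof}

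\subsection{Holomorphic triangular forms}

\begin{lemma}\label{lem:tri}
Let $J_t$ be invertible for $t\in\cI$. Each $t_0\in\cI$ outside a finite set is
the center of a disc on which $T(z)$ is holomorphically similar to a block
triangular tuple with the following properties. Each diagonal block is
irreducible at every point of the disc, and is either identically zero or
nowhere zero. Each diagonal block is definite at all real points of the disc or
at none.
\end{lemma}

\begin{proof}
Triangularize $T(z)$, with irreducible diagonal blocks, over the algebraic
closure of $\CC(z)$. The entries of the similarity are algebraic functions. By
Burnside's theorem, irreducibility of a block is witnessed by a nonzero
determinant formed from words in that block.

Remove from $\cI$ the finitely many points below branch points, poles, zeros of
these determinants, zeros of the determinant of the similarity, and common zeros
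of the entries of a nonzero block. On each remaining interval choose a
holomorphic branch. The set of real $t$ at which a given block is definite is
semialgebraic, by the Tarski--Seidenberg theorem. Remove its finitely many
boundary points as well.
\end{proof}

\section{Straightening a Convex Sheet}\label{sec:gauge}

This section contains the main analytic step. The boundary problem in Step 3 is
a symmetric Wiener--Hopf factorization near the identity; compare \cite{CG}. For
a disc $\Delta$ with real center, $\Delta_+$ denotes its open upper half.

\begin{prop}\label{prop:gauge}
Let $B(z)$ be a holomorphic family of nonzero irreducible tuples of $N\times N$
matrices on a disc $\Delta$ with center $t_0\in\RR$, definite for real $z$.
Suppose that there is a continuous, nowhere zero matrix function $Q$ on
$\Delta_+$ such that
\begin{equation}\label{eq:mult}
\im Q(z)\succeq0,\qquad Q(z)B_j(z)\text{ is hermitian for every }j .
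\end{equation}
Then on a smaller disc $B(z)$ is similar to $P(z)^{-1}\Lambda$. Here $\Lambda$
is a constant hermitian tuple, $P$ is holomorphic, $P(t)\succ0$ for real $t$,
and $\varepsilon\im P(z)\succeq0$ for $\im z>0$, with a fixed sign
$\varepsilon$.
\end{prop}

\begin{proof}
After a constant similarity of $B$, and the corresponding congruence of $Q$, we
may assume that $B(t_0)$ is hermitian. We shrink $\Delta$ when needed.

\smallskip
\emph{Step 1: a symmetric form of the family.} Consider the linear equations
$$
HB_j(z)=B_j(\bar z)^*H,\qquad j=1,\dots,g .
$$
Their coefficients are holomorphic in $z$. By Schur's lemma the solution space
has dimension at most one. It is nonzero for real $z$, hence for all $z$ by the
identity theorem. So near $t_0$ there is a unique solution $H(z)$ of trace $N$.
It is holomorphic and $H(t_0)=I$. By uniqueness,
\begin{equation}\label{eq:sym}
F(\bar z)^*=F(z)
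\end{equation}
for $F=H$, and therefore also for $F=HB_j$.

\smallskip
\emph{Step 2: the multiplier is near $\pm I$.} Put $R=QH^{-1}/\|QH^{-1}\|$ on
$\Delta_+$. Then $\im(RH)\succeq0$ and each $RHB_j$ is hermitian. By Lemma
\ref{lem:scalar}, the only possible limit points of $R(z)$ as $z\to t_0$ are $I$
and $-I$. Small half discs are connected, so $R(z)\to\varepsilon I$ for one sign
$\varepsilon$. Replace $R$ by $\varepsilon R$. Then, for a small $\rho>0$, on
the open semicircle $z=t_0+\rho e^{i\theta}$, $0<\theta<\pi$, we have
\begin{equation}\label{eq:R}
\|R-I\|\le\tfrac12,\qquad \varepsilon\im(RH)\succeq0,\qquad \im(RHB_j)=0 .
\end{equation}

\smallskip
\emph{Step 3: a boundary problem.} We claim that there is a matrix function $G$
in the Hardy space $H^2$ of the disc $|z-t_0|<\rho$, with $G(t_0)=I$ and
\begin{equation}\label{eq:carleman}
G(\bar z)=R(z)^*G(z)\qquad\text{almost everywhere on the semicircle.}
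\end{equation}
Write the boundary function as $G=I+\Gamma$, where
$\Gamma(\theta)=\sum_{k\ge1}G_ke^{ik\theta}$, and use the Hilbert--Schmidt norm
on matrices. The map
$$
(\Phi\Gamma)(\theta)=\Gamma(-\theta)-\Gamma(\theta)
=-2i\sum_{k\ge1}G_k\sin k\theta
$$
is an isometry from the space of such $\Gamma$, normed in $L^2(-\pi,\pi)$, onto
$L^2(0,\pi)$. Equation \eqref{eq:carleman} is equivalent to
$$
\Gamma=\Phi^{-1}\Bigl[(R^*-I)(I+\Gamma)\big|_{(0,\pi)}\Bigr].
$$
By \eqref{eq:R} the right side is a strict contraction of $\Gamma$, so it has a
fixed point.

\smallskip
\emph{Step 4: the maximum principle.} Define
$$
P(z)=G(\bar z)^*H(z)G(z),\qquad
\Lambda_j(z)=G(\bar z)^*H(z)B_j(z)G(z).
$$
These functions belong to $H^1$ and satisfy \eqref{eq:sym}. By
\eqref{eq:carleman}, on the semicircle
$$
P=G^*(RH)G,\qquad \Lambda_j=G^*(RHB_j)G .
$$
So $\varepsilon\im P\succeq0$ and $\im\Lambda_j=0$ almost everywhere there.

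A function $F\in H^1$ is the Poisson integral of its boundary values, and
\eqref{eq:sym} makes $\im F$ odd under conjugation. Hence, at a point of the
upper half disc, $\im F$ is the integral of its values on the upper semicircle
against a positive kernel. It follows that $\varepsilon\im P\succeq0$ on the
upper half disc. It also follows that the holomorphic functions $\Lambda_j$ take
hermitian values, so they are constant.

Finally $P(t_0)=G(t_0)=I$, and near $t_0$ we have
$P^{-1}\Lambda_j=G^{-1}B_jG$.
\end{proof}

\section{Proofs of the Theorems on Matrix Objectives}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:pencil}}\label{ss:pfpencil}
Apply Lemma \ref{lem:reduce} until the family is reduced or has size zero. The
factors removed along the way do not depend on $z$. Each definite one is
represented by a hermitian $\Lambda^i$ with $P_i=I$.

Apply Lemma \ref{lem:tri} to the reduced family. Let $B(z)$ be a nonzero
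diagonal block that is definite for real $z$. It is the tuple induced on a
quotient $\cS_2(z)/\cS_1(z)$ of holomorphic invariant subspaces, in a
holomorphic basis. For $\im z>0$, lift this basis to the complement $\cW$ of
Lemma \ref{lem:mult}. The lifted basis depends continuously on $z$, so that
lemma gives a continuous $Q$ satisfying \eqref{eq:mult}. Now apply Proposition
\ref{prop:gauge} to each such block. \qed

\subsection{Proof of Theorem \ref{thm:lmi}}
Apply Theorem \ref{thm:pencil} to the family \eqref{eq:progpencil}. The tuple
$P_i(t)^{-1}\Lambda^i$ is similar to the hermitian tuple
$P_i(t)^{-1/2}\Lambda^iP_i(t)^{-1/2}$. So Theorem \ref{thm:HKMV} gives
\begin{equation}\label{eq:cap}
\cD_t=\bigcap_i\{X:\ \Lambda^i(X)\prec P_i(t)\}
\qquad\text{for real }t\in\Delta .
\end{equation}

Fix $i$ and a vector $\xi$, and put $p(z)=\varepsilon_i\xi^*P_i(z)\xi$. Choose
$\rho>0$ so that $\Delta$ contains the closed disc of radius $\rho$ about each
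real $t$ near $t_0$. The Taylor coefficients $a_k$ of $p$ at $t$ are real, and
$$
a_k\rho^k=\frac2\pi\int_0^\pi\im p(t+\rho e^{i\theta})\sin k\theta\,d\theta
\qquad(k\ge1).
$$
Here $\im p\ge0$ and $|\sin2\theta|\le2\sin\theta$. So $a_1\ge0$ and
$|a_2|\rho\le2a_1$, which is Rogosinski's inequality \cite{Ro}. Therefore
$$
\varepsilon_iP_i'(t)\succeq0,\qquad
\varepsilon_iP_i''(t)\preceq\frac4\rho\,\varepsilon_iP_i'(t).
$$

It remains to deal with the indices for which $\varepsilon_i=-1$. Fix $t_1>t_0$
close to $t_0$. For such an index $P_i$ is decreasing, so for $t\le t_1$ near
$t_0$
$$
\cD_t\subset\cD_{t_1}\subset\{\Lambda^i(X)\prec P_i(t_1)\}
\subset\{\Lambda^i(X)\prec P_i(t)\}.
$$
Hence \eqref{eq:cap} remains true when $P_i(t)$ is replaced by the constant
$P_i(t_1)$. After this replacement, take $\Lambda=\bigoplus\Lambda^i$,
$P=\bigoplus P_i$ and $C=4/\rho$. \qed

\subsection{Proof of Theorem \ref{thm:cvx}}
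Let \eqref{eq:lmi} and \eqref{eq:P} hold on an interval $[t_-,t_+]$. They
persist if $C$ is increased. With $t=C^{-1}\log\tau$,
$$
\frac{d^2}{d\tau^2}P(t)=\frac{P''(t)-CP'(t)}{C^2\tau^2}\preceq0 .
$$
So for every $n$ the set
$$
\{(e^{Ct},X):\ t_-\le t<t_+,\ \Lambda(X)\prec P(t)\}
$$
is convex. Put $\varphi(X)=\inf\{t\in\cI:X\in\cD_t\}$. Minimizing over the first
coordinate shows that $\exp(C\max\{\varphi,t_-\})$ is convex, and in particular
continuous, on $\cD_{t_+}(n)$.

Clearly $\omega\le\varphi$. Suppose that $X\in\cD_{t_+}$ and $t=\varphi(X)>t_-$.
By \eqref{eq:lmi} and the continuity of $P$, the point $X$ lies in the closure
of $\cD_t$ but not in $\cD_t$. It also lies in the domain of $r$. Since $\cD_t$
is a component of the set where $r\prec tE$, that inequality fails at $X$. Hence
$\omega(X)=\varphi(X)$.

Cover $[a,b]$ by the interiors of finitely many such intervals and take the
largest $C$. If $X\in\cD_b(n)$ and $\varphi(X)\ge a$, then near $X$ we have
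$\omega=\varphi$ and $\exp(C\varphi)$ is convex. If $\varphi(X)<a$, then
$\omega\le\varphi<a$ near $X$, because the sets $\cD_t(n)$ are open. Thus
$\exp(C\max\{\omega,a\})$ is locally convex on the convex open set $\cD_b(n)$,
and so it is convex. \qed

\section{The Normal Form}\label{sec:normal}

This section proves Theorem \ref{thm:normal}. We now also substitute
nonhermitian tuples for $x$. The word {\bf generic} means outside a proper
algebraic subset of the complex tuples of a given size. Hermitian tuples are
Zariski dense, so generic hermitian tuples exist. We use the following theorem.

\begin{theorem}[{Bre\v sar and Vol\v ci\v c \cite[Section 2]{BV}}]\label{thm:BV}
If $\sigma$ is a nonconstant scalar nc rational function and $n$ is large
enough, then $\sigma(X)$ has $n$ distinct nonzero eigenvalues for generic $X$ of
size $n$.
\end{theorem}

\subsection{A smallest realization}
Consider all functions $\sigma=u^*m(f)u$, where $u$ is unitary and regular at
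$0$ and $m$ is a real M\"obius transformation. It suffices to prove the theorem
for one of them. Among all representations
$$
\sigma=b^*L^{-1}b,\qquad L=J-A(x)\text{ symmetric},\quad J\text{ invertible},
$$
of all such $\sigma$, choose one of least size. Such representations exist by
\eqref{eq:real}. Put $L_z=L+zbb^*$. Then
\begin{equation}\label{eq:rankone}
\begin{split}
b^*L_z^{-1}b&=\sigma(1+z\sigma)^{-1},\\
\det L_z(X)&=\det L(X)\,\det(I+z\sigma(X)).
\end{split}
\end{equation}
So we may {\bf recenter}, that is, replace $L$ by $L_t$ for any real $t$ with
$J_t$ invertible.

The family $L_z$ is reduced, by Lemma \ref{lem:reduce}. Moreover, the $A_j$ have
no common null vector $\xi\neq0$. Indeed, such a vector spans an invariant
subspace, so $b^*\xi\neq0$, and after recentering $\xi^*J\xi\ne0$. Then $L$
splits off a constant block of size one. Subtracting a real constant from
$\sigma$ would then lower the size.

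\subsection{A curve of invariant subspaces}
Choose a minimal nonzero invariant subspace for $T(z)$ over the algebraic
closure of $\CC(z)$, and a matrix $S$ whose columns are a basis of it. The
entries of $S$, and $z$, are meromorphic functions on a compact connected
Riemann surface $\cR$.

Call $p\in\cR$ {\bf regular} if $z$ is a local coordinate at $p$, the matrix
$J_{z(p)}$ is invertible, $S(p)$ is finite with independent columns, and
$\cS(p)=\ran S(p)$ is a minimal invariant subspace at $z(p)$. As in Lemma
\ref{lem:tri}, all but finitely many points are regular.

If $p$ is regular and $z(p)$ is real, then the kernel of the hermitian form
$J_{z(p)}$ on $\cS(p)$ is invariant. So this form is nondegenerate or zero.
There are two cases.
\begin{itemize}
\item[(A)] The form is nondegenerate at some regular point $p_0$ with $z(p_0)$
real.
\item[(B)] The form is zero at all such points. Let $p_0$ be any one of them.
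\end{itemize}
Recenter so that $z(p_0)=0$. Put $S_0=S(p_0)$ and $\beta=b^*S_0$, and define $B$
by $A_jS_0=JS_0B_j$. Then $\beta\ne0$, and $B$ is nonzero and irreducible. Write
$B^*=(B_1^*,\dots,B_g^*)$. Since $LS_0=JS_0(I-B(x))$,
\begin{equation}\label{eq:left}
S_0^*L=(I-B^*(x))S_0^*J .
\end{equation}

\begin{lemma}\label{lem:frame}
In case {\rm(A)} the matrix $S_0^*JS$ is invertible at $p_0$. In case {\rm(B)}
it is $z$ times a matrix that is holomorphic and invertible at $p_0$.
\end{lemma}

\begin{proof}
Only (B) needs proof. For real $z$ near $0$ we have $S^*J_zS=0$, and hence
$S^*A_jS=0$. Differentiate at $0$ and put $\Theta=-\dot S^*JS_0$, where
$\dot S=dS/dz$ at $p_0$. This gives
$$
\Theta+\Theta^*=\beta^*\beta,\qquad \Theta B_j+B_j^*\Theta^*=0 .
$$
If $\Theta\xi=0$, the first equation gives $\beta\xi=0$ and $\Theta^*\xi=0$. The
second then gives $\Theta B_j\xi=0$. So $\ker\Theta$ is invariant for $B$ and is
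contained in $\ker\beta$. Hence it is zero. Finally,
$S_0^*JS=-z\Theta^*+O(z^2)$.
\end{proof}

From now on we replace $S$ by $S(S_0^*JS)^{-1}$, keeping the matrix $S_0$, and
we discard the finitely many regular points at which the inverse does not exist.
Thus $S_0^*JS=I$, and $S(p)$ is determined by $\cS(p)$. Define the row vector
$\gamma=z\,b^*S$. By \eqref{eq:left},
\begin{equation}\label{eq:key}
S_0^*L_z(x)S=I-B^*(x)+\beta^*\gamma .
\end{equation}
Define $\tilde B$ by $A_jS=J_zS\tilde B_j$. The left side of \eqref{eq:key}
equals $(I+\beta^*\gamma)(I-\tilde B(x))$, so
\begin{equation}\label{eq:Btilde}
(I+\beta^*\gamma)\tilde B_j=B_j^* .
\end{equation}
The ranges of the $B_j^*$ span, so $I+\beta^*\gamma$ is invertible at regular
points. This has two consequences at a regular point, for any $X$. First, $w$ is
in the kernel of \eqref{eq:key} at $X$ if and only if $L_z(X)Sw=0$. Second, the
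determinant of \eqref{eq:key} at $X$ vanishes to at most the same order as
$\det L_z(X)$.

\subsection{Counting eigenvalues}
Let $F=(I-B^*(x))^{-1}\beta^*$, a column of nc rational functions. Its entries,
together with $1$, are linearly independent. Indeed, the vectors obtained by
applying nonempty words in $B^*$ to $\beta^*$ span the whole space, because
$B^*$ is nonzero and irreducible.

\begin{lemma}\label{lem:count}
Suppose that $\gamma$ is not constant. Then the image of $\gamma$ lies on a
line, and $z$ is a rational function of an affine coordinate on that line.
Moreover, for large $n$ and generic $X$ of size $n$, there are regular points
$p_1,\dots,p_n$ with distinct values $z(p_i)$, and nonzero vectors $v_i$ and
$w_i$, such that
\begin{gather}
L_{z(p_i)}(X)S(p_i)w_i=0,\qquad v_i=\gamma(p_i)w_i,\label{eq:ker}\\
(I+\gamma(p_i)F(X))v_i=0,\qquad (I+z(p_i)\sigma(X))v_i=0 .\label{eq:eig}
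\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the projective curve traced by $(1:\gamma)$, and let $m$ be its
degree. Let $e$ be the number of values that $z$ takes on a general fiber of
$\cR\to\Gamma$. Choose a finite set $\Gamma_0\subset\Gamma$ that contains the
points at infinity, the singular points, the branch values, the images of the
nonregular points, and the points on whose fiber $z$ takes fewer than $e$
values.

By Theorem \ref{thm:BV}, for large $n$ and generic $X$ the following hold. The
matrices $L(X)$ and $I-B^*(X)$ are invertible. The polynomial $\det L_z(X)$ has
exactly $n$ roots, all simple, by \eqref{eq:rankone}. The form
$$
(\gamma_0:\gamma)\longmapsto\det(\gamma_0I+\gamma F(X)),
$$
which has degree $n$, does not vanish on $\Gamma_0$.

By B\'ezout's theorem this form has $mn$ zeros on $\Gamma$, counted with
multiplicity. The determinant of \eqref{eq:key} at $X$ is
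$$
\det(I-B^*(X))\det(I+\gamma F(X)).
$$
So each point $p$ above a zero gives a root $z(p)$ of $\det L_z(X)$, of at least
the same multiplicity. Hence the $mn$ zeros are distinct.

Suppose that $p$ and $p'$ lie above zeros and that $z(p)=z(p')$. The kernel of
$L_{z(p)}(X)$ is one dimensional, and it meets both $\cS(p)\otimes\CC^n$ and
$\cS(p')\otimes\CC^n$. By minimality $\cS(p)=\cS(p')$, and so
$\gamma(p)=\gamma(p')$. We have thus found at least $emn$ distinct roots.
Therefore $e=m=1$, which is the first assertion.

Take one point $p_i$ above each zero, and a nonzero kernel vector $w_i$ of
\eqref{eq:key}. With $v_i=\gamma(p_i)w_i$ we get $w_i=-F(X)v_i$. So $v_i\neq0$,
and the first equation in \eqref{eq:eig} holds. Also
$L(X)S(p_i)w_i=-bv_i$. Applying $z(p_i)b^*L(X)^{-1}$ gives the second.
\end{proof}

\subsection{Removing a unitary factor}
The function $u$ in the next proof is a characteristic function of Liv\v sic
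type.

\begin{lemma}\label{lem:noB}
Case {\rm(B)} does not occur.
\end{lemma}

\begin{proof}
Assume (B). We first show that $\gamma$ is constant. If it is not, apply Lemma
\ref{lem:count} with $X$ hermitian. Then $z(p_1)$ is real, by \eqref{eq:eig}.
The identity $S^*L_z(X)S=0$ holds for real $z$ near $z(p_1)$. Differentiate it
at $p_1$ and evaluate the resulting form at $w_1$. By \eqref{eq:ker} this gives
$\|b^*S(p_1)w_1\|^2=0$. Hence $v_1=0$, a contradiction.

So $\gamma$ is constant, and by \eqref{eq:Btilde} so is $\tilde B$. By Lemma
\ref{lem:frame}, the matrix
$$
\tilde S=zS=U+zV+z^2W+\cdots
$$
is holomorphic at $p_0$, and $U$ is a basis matrix for $\ran S_0$. From
$b^*\tilde S=\gamma$ we get $b^*U=\gamma$ and $b^*V=0$. From
$S_0^*J\tilde S=zI$ we get $U^*JU=0$ and $U^*JW=0$, and also that $G=-V^*JU$ is
invertible. Expanding $\tilde S^*J_z\tilde S=0$ to second order in real $z$ now
gives
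$$
G+G^*=\gamma^*\gamma,\qquad V^*JV=0 .
$$
Put $V'=JV+b\gamma$. Expanding $A_j\tilde S=J_z\tilde S\tilde B_j$ gives
\begin{equation}\label{eq:LUV}
LU=JU(I-\tilde B(x)),\qquad LV=V'(I-\tilde B(x))-b\gamma .
\end{equation}

Let $Y$ be a basis matrix for the orthogonal complement of $\ran JU+\ran V'$.
The matrix
$$
\begin{bmatrix}JU&V'\end{bmatrix}^*\begin{bmatrix}U&V\end{bmatrix}
=\begin{bmatrix}0&-G^*\\G^*&0\end{bmatrix}
$$
is invertible, so the columns of $U$, $Y$ and $V$ together form a basis. Put
$Z(x)=G(I-\tilde B(x))$, $\hat L=Y^*LY$ and $\hat b=Y^*b$. By \eqref{eq:LUV} we
have $V^*LU=-Z$ and $U^*LV=Z-\gamma^*\gamma$. Since $L$ is symmetric,
\begin{equation}\label{eq:lyap}
Z+Z^*=\gamma^*\gamma .
\end{equation}
In the new basis, $L$ and $b$ become
$$
\begin{bmatrix}0&0&-Z^*\\0&\hat L&-\hat b\gamma\\
-Z&-\gamma^*\hat b^*&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\gamma^*\\\hat b\\0\end{bmatrix}.
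$$
In particular $\hat L(0)$ is invertible. Solving $L\xi=b$ one block row at a
time yields
$$
\sigma=u^*\bigl(\hat b^*\hat L^{-1}\hat b\bigr)u,\qquad
u=1-\gamma(Z^*)^{-1}\gamma^* .
$$
By \eqref{eq:lyap},
$$
1-u^*u=\gamma Z^{-1}(Z^*+Z-\gamma^*\gamma)(Z^*)^{-1}\gamma^*=0 .
$$
So $u$ is unitary, and it is regular at $0$. Thus $u\sigma u^*$ has a smaller
representation than $\sigma$, contrary to our choice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}
We are in case (A). Put $Q_0=S_0^*JS_0$ and $M=S_0^*LS_0$. Then
$$
M=Q_0(I-B(x))=(I-B^*(x))Q_0
$$
is an irreducible symmetric pencil with $M(0)$ invertible. Put
$s=\beta M^{-1}\beta^*$.

Near $p_0$ we have $\gamma=z\beta Q_0^{-1}+O(z^2)$, so $\gamma$ is not constant.
By Lemma \ref{lem:count}, $\gamma=c\,\beta Q_0^{-1}$ for a meromorphic function
$c$, and $z=k(c)$ for a rational function $k$. Then $\gamma F=cs$.

By \eqref{eq:eig}, the vectors $v_i$ are a basis of common eigenvectors of
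$s(X)$ and $\sigma(X)$, with eigenvalues $-1/c(p_i)$ and $-1/z(p_i)$. Hence
$\sigma(X)=h(s(X))$, where $h(y)=-1/k(-1/y)$. This holds for generic $X$ of
every large size, so $\sigma=h(s)$. Taking $X$ hermitian shows that $h$ is real
at infinitely many real points, so $h$ has real coefficients. \qed

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}

Write $f=u^*h(s)u$ as in Theorem \ref{thm:normal}, and put
$M_c=M+c\beta^*\beta$. For a square matrix function $G$ with $G(0)$ invertible,
let $d(G)$ denote the function $\det G(X)/(\det G(0))^n$ on tuples of size $n$
near $0$. Thus $d(M_c)=d(M)\,d(1+cs)$.

\subsection{The factors of the program}
For all but finitely many $c$, the matrix $M_c(0)$ is invertible and $M_c$ is
irreducible. So $M_c$ has a single factor, which we also denote by $M_c$.

A given factor occurs for only finitely many $c$. Otherwise $d(M_c)$, which is
rational in $c$, would not depend on $c$. Then
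$\det(I+cs(X))=(1+cs(0))^n$ for all $c$, contrary to Theorem \ref{thm:BV}.

The function $h$ has no pole at $s(0)$, because $f$ is bounded near $0$. For all
but finitely many $t$ we can write
$$
t-h(y)=\frac{\kappa(t)}{h_2(y)}\prod_{i=1}^{\ell}(1+c_i(t)y),
$$
where $h_2$ is the denominator of $h$, $\ell$ is the degree of $h$, and the
nonzero numbers $c_i(t)$ avoid any prescribed finite set. Let $L_t$ be the
pencil \eqref{eq:progpencil} of the program. Since
$\det(t-f(X))=\det(t-h(s(X)))$,
$$
d(L_t)=\Psi\prod_{i=1}^{\ell}d(M_{c_i(t)}),
$$
where $\Psi$ does not depend on $t$.

Let $\mathfrak F(t)$ be the multiset of factors of $L_t$, and let
$\mathfrak M(t)$ be the multiset of the $M_{c_i(t)}$. Determinants determine
factors, so for admissible $t$ and $t'$
$$
\mathfrak F(t)+\mathfrak M(t')=\mathfrak F(t')+\mathfrak M(t).
$$
Fix $t'$. For all but finitely many $t$, the multisets $\mathfrak M(t)$ and
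$\mathfrak M(t')$ are disjoint. Hence $\mathfrak F(t')$ contains
$\mathfrak M(t')$, and
$$
\mathfrak F(t)=\mathfrak F_0+\mathfrak M(t)
$$
for a fixed multiset $\mathfrak F_0$ and all but finitely many $t$. Let $\Omega$
be the LMI domain defined by the definite members of $\mathfrak F_0$.

\subsection{The definite factors}
Write $M_c=M_c(0)-A(x)$, and suppose that the factor $M_c$ is definite. Then
$M_c(0)^{-1}A=YBY^{-1}$ with $B$ hermitian and $Y$ invertible. The matrix
$Q=Y^*M_c(0)Y$ satisfies
$$
QB_j=Y^*A_jY,\qquad \im Q=(\im c)\,Y^*\beta^*\beta Y .
$$
By Lemma \ref{lem:scalar}, $Q$ is a real scalar. So $c$ is real and $M_c(0)$ is
positive or negative definite. The converse is clear. By Theorem \ref{thm:HKMV},
for all but finitely many $t\in\cI$,
\begin{equation}\label{eq:final}
\cD_t=\Omega\cap\bigcap_i\{X:\ \pm M_{c_i(t)}(X)\succ0\}.
\end{equation}
Here $i$ runs over the indices for which $c_i(t)$ is real and
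$\pm M_{c_i(t)}(0)\succ0$.

If no such index ever occurred, then $\cD_t=\Omega$ for all but finitely many
$t$, and so for all $t\in\cI$ by monotonicity. This is excluded by hypothesis.
So $\pm M_c(0)\succ0$ for some real $c$. Replace $M$ by $\pm M_c$. This replaces
$s$ by $\pm s(1+cs)^{-1}$, composes $h$ with a real M\"obius transformation, and
leaves the set of pencils $\pm M_c$ unchanged. We now have $M(0)\succ0$.

The function $s$ is matrix convex where $M\succ0$, because there $s(X)\preceq Y$
is equivalent to the linear inequality
$$
\begin{bmatrix}M(X)&\beta^*\\\beta&Y\end{bmatrix}\succeq0 .
$$

If $M$ has size at least two, then $M_c(0)$ is never negative definite, since it
is a rank one perturbation of $M(0)$. The sets in \eqref{eq:final} are then
nested, and only the smallest admissible $c_i(t)$ matters. This is (1). If $M$
has size one, each inequality in \eqref{eq:final} is an upper or a lower bound
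on $M(X)$. This is (2). \qed

\begin{thebibliography}{HKMV21}

\bibitem[BM14]{BM} S. Balasubramanian and S. McCullough, \emph{Quasi-convex free
polynomials}, Proc. Amer. Math. Soc. 142 (2014); arXiv:1208.3582.

\bibitem[BEFB94]{BEFB} S. Boyd, L. El Ghaoui, E. Feron and V. Balakrishnan,
\emph{Linear Matrix Inequalities in System and Control Theory}, SIAM, 1994.

\bibitem[BV24]{BV} M. Bre\v sar and J. Vol\v ci\v c, \emph{Matrix evaluations of
noncommutative rational functions and Waring problems}, arXiv:2401.11564.

\bibitem[Br71]{Br} M. S. Brodski\u\i, \emph{Triangular and Jordan
Representations of Linear Operators}, Amer. Math. Soc., 1971.

\bibitem[CG81]{CG} K. Clancey and I. Gohberg, \emph{Factorization of Matrix
Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem[dF49]{dF} B. de Finetti, \emph{Sulle stratificazioni convesse}, Ann.
Mat. Pura Appl. 30 (1949).

\bibitem[DV25]{DV} H. Derksen and J. Vol\v ci\v c, \emph{Invariants of finite
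groups acting on (free) skew fields}, arXiv:2512.03223.

\bibitem[DGHM09]{DGHM} H. Dym, J. M. Greene, J. W. Helton and S. A. McCullough,
\emph{Classification of all noncommutative polynomials whose Hessian has
negative signature one and a noncommutative second fundamental form}, J. Anal.
Math. 108 (2009).

\bibitem[DHM17]{DHM} H. Dym, J. W. Helton and S. McCullough,
\emph{Non-commutative polynomials with convex level slices}, Indiana Univ. Math.
J. 66 (2017); arXiv:1512.02983.

\bibitem[Fe53]{Fe} W. Fenchel, \emph{Convex Cones, Sets, and Functions}, lecture
notes, Princeton University, 1953.

\bibitem[HKMV21]{HKMV} J. W. Helton, I. Klep, S. McCullough and J.
Vol\v ci\v c, \emph{Noncommutative polynomials describing convex sets}, Found.
Comput. Math. 21 (2021); arXiv:1808.06669.

\bibitem[HM04]{HM04} J. W. Helton and S. McCullough, \emph{Convex noncommutative
polynomials have degree two or less}, SIAM J. Matrix Anal. Appl. 25 (2004).

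\bibitem[HM12]{HM12} J. W. Helton and S. McCullough, \emph{Every convex free
basic semi-algebraic set has an LMI representation}, Ann. of Math. 176 (2012).

\bibitem[HM14]{HM14} J. W. Helton and S. McCullough, \emph{Free convex sets
defined by rational expressions have LMI representations}, J. Convex Anal. 21
(2014); arXiv:1209.3412.

\bibitem[HMV06]{HMV} J. W. Helton, S. McCullough and V. Vinnikov,
\emph{Noncommutative convexity arises from linear matrix inequalities}, J.
Funct. Anal. 240 (2006).

\bibitem[Ka77]{Ka} Y. Kannai, \emph{Concavifiability and constructions of
concave utility functions}, J. Math. Econom. 4 (1977).

\bibitem[KPV17]{KPV} I. Klep, J. E. Pascoe and J. Vol\v ci\v c, \emph{Regular
and positive noncommutative rational functions}, J. Lond. Math. Soc. 95 (2017).

\bibitem[KV17]{KV} I. Klep and J. Vol\v ci\v c, \emph{Free loci of matrix
pencils and domains of noncommutative rational functions}, Comment. Math. Helv.
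92 (2017).

\bibitem[Kr19]{Kr} T.-L. Kriel, \emph{An introduction to matrix convex sets and
free spectrahedra}, Complex Anal. Oper. Theory 13 (2019).

\bibitem[Ro32]{Ro} W. Rogosinski, \emph{\"Uber positive harmonische
Entwicklungen und typisch-reelle Potenzreihen}, Math. Z. 35 (1932).

\bibitem[Vo19]{Vo19} J. Vol\v ci\v c, \emph{Stable noncommutative polynomials
and their determinantal representations}, SIAM J. Appl. Algebra Geom. 3 (2019).

\bibitem[Vo20]{Vo20} J. Vol\v ci\v c, \emph{Free Bertini's theorem and
applications}, Proc. Amer. Math. Soc. 148 (2020).

\end{thebibliography}

\end{document}
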